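\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\us}{{\underline{\sigma}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
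\DeclareMathOperator{\mspec}{mspec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{On the Langlands classification and local factors in families for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mundy introduced a Hecke theoretic notion of family of representations of $p$-adic $GL_n$, and showed that epsilon factors vary coherently in such a family near a point whose segments are unlinked. We remove the unlinkedness hypothesis, and we replace $GL_n$ by any connected reductive group over a nonarchimedean local field of any characteristic. We classify families of irreducible representations. We show that inertial parameters and monodromy are locally constant in them, and that their $L$-factors and epsilon factors, for any representation of the $L$-group, are locally computed by traces of Hecke operators.

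The results extend to families of $L$-packets. For eigenvarieties they give the analyticity of the epsilon factors at all bad places away from $p$, with no temperedness assumption.
\end{abstract}

\section*{Introduction}

This paper asks how irreducible representations of a reductive $p$-adic group, and their local factors, can move when we know only that their characters move coherently. For $GL_n$ the question was studied by Mundy \cite{Mun23}, with eigenvarieties in mind. We begin with his definition, which makes sense for any group.

Let $F$ be a nonarchimedean local field with residue field of order $q$. Let $G$ be the group of $F$-points of a connected reductive group, and put $\mc{H}=C_c^\infty(G,\C)$. A \textit{family} $\mc{F}=(X,\Sigma,R,T)$ of representations of $G$ consists of a topological space $X$, a dense subset $\Sigma$, a $\C$-algebra $R$ of functions $X\to\C$, and a linear map $T:\mc{H}\to R$. Writing $T_x(f)=T(f)(x)$, we ask two things:
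\begin{enumerate}[label=(\roman*)]
\item all fibers of all functions in $R$ are closed;
\item at each $x\in\Sigma$, the form $T_x$ is the character of a smooth admissible representation $\pi_x$.
\end{enumerate}
The family is \textit{generically irreducible} if $\pi_x$ is irreducible for all $x\in\Sigma$. In the text $G$ may be a finite product of groups over different fields, but we state the results here for one group.

Write $\Psi(L)$ for the torus of unramified characters of a Levi subgroup $L$, and $i_L^G$ for normalized parabolic induction. Our first result says that twisting and inducing is the only way to produce a family.

\begin{introthm}
\label{ithmA}
Let $\mc{F}$ be a generically irreducible family and let $x_0\in\Sigma$. Some open and closed neighborhood $X_0$ of $x_0$ is a finite union of closed sets $X_1,\dotsc,X_m$ with the following property. For each $j\geq 1$ there is an irreducible representation $\sigma_j$ of a Levi subgroup $L_j$ such that, for every $x\in X_j$,
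\[T_x=\tr\bigl(\,\cdot\,|\,i_{L_j}^G(\sigma_j\otimes\chi_x)\bigr)\quad\textrm{for some }\chi_x\in\Psi(L_j).\]
If $X$ is irreducible, we may take $X_0=X$ and $m=1$. Conversely, every pair $(L,\sigma)$ defines in this way a generically irreducible family over $\Psi(L)$.
\end{introthm}

One cannot always take $m=1$, even after shrinking $X_0$; see Example \ref{excross}. The theorem also says nothing on how $\chi_x$ depends on $x$. To address this, recall that the Langlands classification attaches to each irreducible $\pi$ a conjugacy class $\ds(\pi)$ of pairs $(M,\delta)$, where $\delta$ is an essentially square integrable representation of a Levi subgroup $M$. We call it the \textit{discrete support} of $\pi$. The classes obtained from one pair by unramified twists of $\delta$ form an affine variety, which we call a \textit{component}.

\begin{introthm}
\label{ithmB}
Let $\mc{F}$ be a generically irreducible family and let $x_0\in\Sigma$. There are an open and closed neighborhood $X_0$ of $x_0$ and a component $\mf{d}$ such that $\ds(\pi_x)\in\mf{d}$ for all $x\in\Sigma\cap X_0$. Moreover, for every regular function $u$ on $\mf{d}$ there is an $f\in\mc{H}$ with
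\[T_x(f)=u(\ds(\pi_x))\qquad\textrm{for all }x\in\Sigma\cap X_0.\]
\end{introthm}

For $GL_n$, the discrete support is the multiset of segments, and a component is obtained by twisting the segments independently. So in that case the first assertion is \cite[Theorem 3.2]{Mun23}. The second assertion, that the twists vary coherently, is obtained in \cite{Mun23} only when no two segments of $\pi_{x_0}$ are linked.

To speak of local factors we need $L$-parameters. All that we use about them is that they are built from the discrete support, compatibly with unramified twists. We call such an assignment a \textit{parametrization} (Definition \ref{defparam}). Any local Langlands correspondence satisfying the usual desiderata is one. Every $G$ also has a parametrization coming from the work of Fargues and Scholze, which for $GL_n$ is the usual correspondence (Proposition \ref{propFS}). Thus the next theorem is unconditional. It is a special case of Theorem \ref{thmfactors}.

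\begin{introthm}
\label{ithmC}
Fix a parametrization of $G$. Let $\mc{F}$ be a generically irreducible family and let $x_0\in\Sigma$. There is an open and closed neighborhood $X_0$ of $x_0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $(\varphi_x,N_x)$ is the parameter of $\pi_x$, then the conjugacy class of $(\varphi_x|_{I_F},N_x)$ is constant on $\Sigma\cap X_0$.
\item For every representation $r$ of ${}^LG$ and every nontrivial additive character $\psi$ of $F$, there are $b\in\Z$, $\mc{E}\in R$ and $\mc{P}\in R[t]$ such that, for all $x\in\Sigma\cap X_0$ and all $s$,
\[\epsilon(s,\pi_x,r,\psi)=\mc{E}(x)q^{-bs},\qquad L(s,\pi_x,r)^{-1}=\mc{P}(x,q^{-s}).\]
\end{enumerate}
\end{introthm}

Mundy's main theorem on epsilon factors \cite[Theorem 6.3]{Mun23} is the assertion about $\epsilon$ for general linear groups in characteristic zero, with $\pi_{x_0}$ unlinked. We recover his version for several families in Corollary \ref{corproduct}.

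In the text we also drop irreducibility. It is enough that $\dim\pi_x^K$ be bounded on $\Sigma$ for each compact open $K$, and that the constituents of each $\pi_x$ share the factor to be interpolated. The second condition is needed to state the result, and the first cannot be omitted (Example \ref{exunbounded}). At a point outside $\Sigma$, we show that $T_x$ is still a character and that $\mc{E}(x)$ is the epsilon factor of certain specified constituents. Theorem \ref{thmirred} treats reducible families over an irreducible space with no condition on their factors.

The proofs use neither types nor base change. The idea is to prescribe the traces of a Hecke operator on standard modules, and not on irreducible representations. The trace Paley--Wiener theorem gives an operator which computes a chosen function on the standard modules of one component and has trace zero on all other standard modules. An irreducible representation differs from its standard module by standard modules of larger \textit{height}, and these lie in other components. So the operator computes the same function on the irreducible representations of the component, linked or not. Taking the function to be constant gives operators with finitely many integer traces, and these cut out $X_0$. Theorem \ref{ithmA} rests on a separate finiteness statement, Theorem \ref{thmfinite}.

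We now comment on earlier work. The use of Hecke operators with finitely many traces to produce open and closed sets is taken from \cite{Mun23}, which builds on the use of types by Bella\"iche and Chenevier \cite{BC}. Mundy has since controlled monodromy at Eisenstein points for classical groups, using global Galois representations and the endoscopic classification \cite{Mun26}. Families of Galois representations are treated under purity assumptions by Saha \cite{Saha}. Local factors in families of a different kind, related to Whittaker models, are studied by Moss \cite{Moss}, Disegni \cite{Dis}, and Girsch and Kurinczuk \cite{GK}.

Our local tools also have precedents. Ordering discrete supports by height goes back to Solleveld \cite{Sol09}; see also \cite{ABPS}. Proposition \ref{propdetect} is a concrete form of the decomposition of the cocenter of $\mc{H}$ along components, due to Solleveld \cite[Theorem E]{Sol22} and Suzuki \cite{Suz}. Proposition \ref{propirred} is a version of Luo's product formula \cite{Luo}, and is analogous to Lusztig's reduction theorem \cite{Lus}. We give direct proofs of both propositions. What is new here are the theorems on families.

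The paper has seven sections. Section \ref{secback} reviews the Langlands classification. Sections \ref{secfinite} and \ref{secdetect} contain the two local ingredients. Theorems \ref{ithmA} and \ref{ithmB} are proved in Section \ref{secfamilies}, and Theorem \ref{ithmC} in Section \ref{secfactors}. Section \ref{secexamples} shows that the statements are sharp, and Section \ref{seceigen} concerns eigenvarieties.

\subsection*{Notation and conventions}

From now on $G=\prod_{v\in S}\mathbf{G}_v(F_v)$, where $S$ is finite and each $\mathbf{G}_v$ is a connected reductive group over a nonarchimedean local field $F_v$. Levi subgroups, irreducible representations and Hecke algebras of $G$ are products of those of the factors. The results of Sections \ref{secback}--\ref{secdetect} follow from the case of one factor by taking exterior tensor products, and we prove them in that case.

Representations are smooth and complex, and a constituent is an irreducible subquotient. We write $m(\pi,V)$ for the multiplicity of $\pi$ in $V$, and $\mc{R}(G)$ for the Grothendieck group of finite length representations. The functors $\Ind_P^G$ and $r_P$ are normalized induction and normalized Jacquet restriction. The map $i_L^G:\mc{R}(L)\to\mc{R}(G)$ depends only on the Levi factor $L$ of $P$. For a compact open subgroup $K$ we write $e_K\in\mc{H}$ for the idempotent with $\tr(e_K|V)=\dim V^K$.

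We fix a maximal split torus $A_0$, with Weyl group $W_0$, and all Levi subgroups contain $A_0$. We give $\mf{a}_0^*=X^*(A_0)\otimes\mathbb{R}$ a $W_0$-invariant inner product for which the factors are orthogonal. The orthogonal complement of the roots of $L$ is $\mf{a}_L^*$. Its complexification is the Lie algebra of $\Psi(L)$, and $\nu\in\mf{a}_L^*$ defines a positive character $\chi_\nu\in\Psi(L)$. The ring of regular functions on a variety $Y$ is $\mc{O}(Y)$.

\section{Background on the Langlands classification}
\label{secback}

We use the following standard facts; see \cite{BD,Ren}.
\begin{enumerate}[label=(B\arabic*)]
\item Each irreducible representation has a cuspidal support $(M,\rho)$, and only finitely many have a given one. The unramified twists of a cuspidal support form a \textit{Bernstein component} $\mf{s}$, which is a quotient of $\Psi(M)$ by a finite group.
\item Every representation is a direct sum $V=\bigoplus_{\mf{s}}V^{\mf{s}}$, and every $f\in\mc{H}$ is a finite sum $\sum_{\mf{s}}f^{\mf{s}}$, with $\tr(f^{\mf{s}}|V)=\tr(f|V^{\mf{s}})$ for admissible $V$. If $z$ is a regular function on a finite union of Bernstein components, extended by zero, then there is an element $zf\in\mc{H}$ with $\tr(zf|\pi)=z(\pi)\tr(f|\pi)$ for all irreducible $\pi$.
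\item For a given $K$, the irreducible representations with $K$-fixed vectors lie in finitely many $\mf{s}$. For a given $\mf{s}$, there is a $K$ such that every irreducible representation in $\mf{s}$ has $K$-fixed vectors. We call such a $K$ \textit{small} for $\mf{s}$, and always take it to be a product over $S$.
\item For $\sigma\in\mc{R}(L)$, the trace $\tr(f|i_L^G(\sigma\otimes\chi))$ is regular in $\chi\in\Psi(L)$. In particular $\dim i_L^G(\sigma\otimes\chi)^K$ does not depend on $\chi$. If $\sigma$ is irreducible, then the set of $\chi$ for which $i_L^G(\sigma\otimes\chi)$ is irreducible is Zariski open, and it is nonempty by \cite[Th\'eor\`eme 3.2]{Sau}.
\end{enumerate}

A \textit{discrete pair} $(M,\delta)$ is a Levi subgroup together with an irreducible essentially square integrable representation of it. Let $\Omega$ be the set of conjugacy classes $[M,\delta]$ of discrete pairs. A \textit{component} of $\Omega$ is a subset
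\[\mf{d}=\{[M,\delta\otimes\chi]\mid\chi\in\Psi(M)\}.\]
It is the quotient of $\Psi(M)$ by a finite group, and it lies over a single Bernstein component. A function $u$ on $\mf{d}$, or on $\Omega$, is \textit{regular} if $\chi\mapsto u([M,\delta\otimes\chi])$ is regular for each pair $(M,\delta)$ in question.

Every irreducible $\pi$ is the unique irreducible quotient of a \textit{standard module}
\[\Std(\pi)=\Ind_P^G(\tau\otimes\chi_\nu).\]
Here $P=LU$ is a parabolic subgroup, $\tau$ is an irreducible tempered representation of $L$, and $\nu\in\mf{a}_L^*$ pairs positively with the roots in $U$. The triple $(P,\tau,\nu)$ is unique up to conjugacy, and every such triple occurs. The representation $\tau$ is a summand of $i_M^L\delta_0$ for a unitary discrete pair $(M,\delta_0)$, which is unique up to $L$-conjugacy \cite[Proposition III.4.1]{Wal}. We put
\[\ds(\pi)=[M,\delta_0\otimes\chi_\nu]\in\Omega,\]
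and we write $u(\pi)$ for $u(\ds(\pi))$. Both $\Std$ and $\ds$ commute with twisting by $\Psi(G)$.

For a cuspidal pair $(M_c,\rho)$, let $e(\rho)\in\mf{a}_{M_c}^*$ be the vector for which $\rho\otimes\chi_{-e(\rho)}$ has unitary central character. Suppose that $(M_c,\rho)$ is the cuspidal support in $M$ of a discrete pair $(M,\delta)$. The \textit{height} of $(M,\delta)$ is the squared length of the projection of $e(\rho)$ to the orthogonal complement of $\mf{a}_M^*$. It depends only on the component $\mf{d}$, and we denote it by $h(\mf{d})$. We write $h(\pi)$ for the height of $\ds(\pi)$. In the notation above, the projection of $e(\rho)$ to $\mf{a}_M^*$ is $\nu$, and so
\begin{equation}
\label{eqheight}
\Vert e(\rho)\Vert^2=h(\pi)+\Vert\nu\Vert^2.
\end{equation}

\begin{lemma}
\label{lemtriang}
The standard modules form a basis of $\mc{R}(G)$. For irreducible $\pi$ we have
\[[\pi]=[\Std(\pi)]+\sum_{\pi'}c_{\pi'}[\Std(\pi')],\qquad c_{\pi'}\in\Z,\]
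where $\pi'$ runs over the irreducible representations which have the same cuspidal support as $\pi$ and satisfy $h(\pi')>h(\pi)$.
\end{lemma}

\begin{proof}
Take all Langlands triples standard for a fixed minimal parabolic subgroup. The representation $\pi$ occurs once in $\Std(\pi)$. If $\pi'$ is another constituent, with exponent $\nu'$, then $\nu-\nu'$ is a nonzero combination of positive roots with nonnegative coefficients \cite[XI.2.13]{BW}. As $\nu'$ is dominant,
\[\Vert\nu\Vert^2-\Vert\nu'\Vert^2=\Vert\nu-\nu'\Vert^2+2(\nu-\nu',\nu')>0.\]
The two representations have the same cuspidal support, so \eqref{eqheight} gives $h(\pi')>h(\pi)$. Thus, for each cuspidal support, the matrix expressing the standard modules in terms of the irreducible ones is finite and unitriangular for the height. Its inverse has the same shape.
\end{proof}

\begin{lemma}
\label{lemindstd}
Let $\sigma$ be an irreducible representation of a Levi subgroup $L$, and view $\ds(\sigma)$ as an element of $\Omega$.
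\begin{enumerate}[label=(\alph*)]
\item The class $i_L^G[\Std(\sigma)]$ is a nonempty sum of classes $[\Std(\pi_j)]$, all with $\ds(\pi_j)=\ds(\sigma)$.
\item If $\pi=i_L^G\sigma$ is irreducible, then $\ds(\pi)=\ds(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[\Std(\sigma)]=i_{L_1}^L(\tau\otimes\chi_\nu)$, with $\tau$ a summand of $i_M^{L_1}\delta_0$. Let $P'=L'U'$ be the parabolic subgroup of $G$ whose roots are those pairing nonnegatively with $\nu$. Then $L_1\subset L'$ and $\nu\in\mf{a}_{L'}^*$. The representation $i_{L_1}^{L'}\tau$ is a direct sum of irreducible tempered representations $\tau_j$, each a summand of $i_M^{L'}\delta_0$. By induction in stages,
\[i_L^G[\Std(\sigma)]=\sum_j[\Ind_{P'}^G(\tau_j\otimes\chi_\nu)].\]
Each $(P',\tau_j,\nu)$ is a Langlands triple with discrete support $[M,\delta_0\otimes\chi_\nu]$. This proves (a).

By (a) and Lemma \ref{lemtriang} for $L$, the terms of least height in the expansion of $i_L^G\sigma$ in standard modules have discrete support $\ds(\sigma)$. Comparing with Lemma \ref{lemtriang} for $\pi$ gives (b).
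\end{proof}

Finally we recall the trace Paley--Wiener theorem \cite[Theorem 1.2]{BDK}. See also \cite{HL} and \cite[Theorem D]{Sol22}, where the local field is arbitrary.

\begin{theorem}[Bernstein--Deligne--Kazhdan]
\label{thmBDK}
Let $\lambda:\mc{R}(G)\to\C$ be additive. Suppose that $\chi\mapsto\lambda(i_L^G(\sigma\otimes\chi))$ is regular on $\Psi(L)$ for every irreducible representation $\sigma$ of every Levi subgroup $L$. Suppose also that, for some $K$, the form $\lambda$ vanishes on the irreducible representations with no $K$-fixed vectors. Then $\lambda=\tr(f|\cdot)$ for some $f\in\mc{H}$.
\end{theorem}

\section{A theorem on irreducibly induced representations}
\label{secfinite}

The aim of this section is the following statement. Note that it concerns full induced representations, and not their constituents.

\begin{theorem}
\label{thmfinite}
For each Bernstein component $\mf{s}$ there is a finite set of pairs $(L,\sigma)$, with $\sigma$ an irreducible representation of a Levi subgroup $L$, such that every irreducible representation in $\mf{s}$ equals $i_L^G(\sigma\otimes\chi)$ for one of these pairs and some $\chi\in\Psi(L)$.
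\end{theorem}

For a Levi subgroup $M$, let $\mc{L}_1(M)$ be the finite set of Levi subgroups in which $M$ is a maximal proper Levi subgroup.

\begin{proposition}
\label{propirred}
Let $(M,\rho)$ be a cuspidal pair and let $L\supset M$ be a Levi subgroup. Assume that
\begin{enumerate}[label=(\alph*)]
\item $L$ contains every $M'\in\mc{L}_1(M)$ for which $i_M^{M'}\rho$ is reducible;
\item $L$ contains every element of $G$ which normalizes $M$ and fixes the class of $\rho$.
\end{enumerate}
Then $i_L^G\sigma$ is irreducible for every constituent $\sigma$ of $i_M^L\rho$. Every irreducible representation of $G$ with cuspidal support $(M,\rho)$ is of this form.
\end{proposition}

\begin{proof}
Fix a parabolic subgroup $Q=LU$. Call an irreducible representation of $L$ \textit{marked} if its cuspidal support is $L$-conjugate to $(M,\rho)$.

Let $\pi$ be an irreducible representation of $G$ with cuspidal support $(M,\rho)$. We claim that $r_Q\pi$ has a marked constituent. Choose a parabolic subgroup $P$ with Levi factor $M$ such that $\pi\subset\Ind_P^G\rho$, and put $P'=(P\cap L)U$. The walls between the chambers of $P$ and $P'$ correspond to groups $M'\in\mc{L}_1(M)$ not contained in $L$. For such an $M'$, the representations induced from $\rho$ along the two parabolic subgroups of $M'$ with Levi factor $M$ have the same class and are irreducible, by (a). Hence they are isomorphic. Following a minimal gallery from $P$ to $P'$ and inducing in stages, we obtain
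\[\Ind_P^G\rho\cong\Ind_{P'}^G\rho=\Ind_Q^G\Ind_{P\cap L}^L\rho.\]
Frobenius reciprocity now gives a nonzero map $r_Q\pi\to\Ind_{P\cap L}^L\rho$, which proves the claim.

Now let $\sigma$ be marked. By the geometric lemma \cite[2.12]{BZ}, the class of $r_Q\Ind_Q^G\sigma$ is a sum of terms indexed by representatives $w$ of $Q\backslash G/Q$, and the trivial double coset contributes $\sigma$. A constituent of the term for $w$ has cuspidal support $wl\cdot(M,\rho)$ for some $l\in L$. If it is marked, then $l'wl$ fixes $(M,\rho)$ for some $l'\in L$, so $w\in L$ by (b). Thus $r_Q\Ind_Q^G\sigma$ has exactly one marked constituent, counted with multiplicity. By the claim and the exactness of $r_Q$, the representation $\Ind_Q^G\sigma$ has length one. The last assertion follows from $i_M^G\rho=i_L^Gi_M^L\rho$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thmfinite})]
Let $(M,\rho)$ represent $\mf{s}$. We define finitely many subsets $B_j$ of $\Psi(M)$, each a finite union of cosets of a closed subgroup $\Psi_j$.

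For $j=M'\in\mc{L}_1(M)$, let $B_j$ be the set of $\chi$ for which $i_M^{M'}(\rho\otimes\chi)$ is reducible. It is stable under the image $\Psi_j$ of $\Psi(M')$, a subtorus of codimension one, and it is not Zariski dense by (B4). So it consists of finitely many cosets. Put $\mf{b}_j=\mf{a}_{M'}^*$.

For $j=w\in N_G(M)/M$, let $B_j$ be the set of $\chi$ for which $w$ fixes the class of $\rho\otimes\chi$. It is empty or a coset of
\[\Psi_j=\{\eta\mid\rho\otimes w(\eta)\eta^{-1}\cong\rho\}.\]
Put $\mf{b}_j=(\mf{a}_M^*)^w$. Only finitely many unramified characters fix $\rho$, so in both cases the Lie algebra of $\Psi_j$ is $\mf{b}_j\otimes\C$.

Let $J$ be a set of indices. Put $\mf{b}_J=\mf{a}_M^*\cap\bigcap_{j\in J}\mf{b}_j$, and let $L_J\supset M$ be the Levi subgroup whose roots are those orthogonal to $\mf{b}_J$. It contains each $M'\in J$. Each $w\in J$ is represented by an element of $W_0$ fixing $\mf{b}_J$ pointwise. Such an element is a product of reflections in roots orthogonal to $\mf{b}_J$, so the representatives of $w$ lie in $L_J$ too.

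The set $\bigcap_{j\in J}B_j$ is a finite union of cosets of the subtorus of $\Psi(M)$ with Lie algebra $\mf{b}_J\otimes\C$. Since $\mf{b}_J\subset\mf{a}_{L_J}^*$, this subtorus lies in the image of $\Psi(L_J)$. Choose representatives $\chi_{J,k}$ of the cosets. Our finite set consists of the pairs $(L_J,\sigma)$ with $\sigma$ a constituent of some $i_M^{L_J}(\rho\otimes\chi_{J,k})$.

Indeed, let $\pi$ have cuspidal support $(M,\rho\otimes\chi)$, and put $J=\{j\mid\chi\in B_j\}$. Then $\chi=\chi_{J,k}\cdot\eta|_M$ for some $k$ and some $\eta\in\Psi(L_J)$. Proposition \ref{propirred} applies to $\rho\otimes\chi$ and $L_J$. It shows that $\pi$ is induced from a constituent of $i_M^{L_J}(\rho\otimes\chi_{J,k})\otimes\eta$.
\end{proof}

With (B3), (B4) and Lemma \ref{lemindstd}, the theorem recovers two classical facts. For each $K$, the dimension of $\pi^K$ is bounded as $\pi$ runs over the irreducible representations. And only finitely many components $\mf{d}$ lie over a given $\mf{s}$.

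\section{Detecting discrete supports with Hecke operators}
\label{secdetect}

Fix a Bernstein component $\mf{s}$ and a subgroup $K$ which is small for it.

\begin{proposition}
\label{propdetect}
Let $\mf{d}$ be a component over $\mf{s}$ and let $u\in\mc{O}(\mf{d})$. There is an operator $f_{\mf{d},u}\in\mc{H}$ with the following properties, where $\pi$ denotes an irreducible representation.
\begin{enumerate}[label=(\alph*)]
\item If $\ds(\pi)\in\mf{d}$, then $\tr(f_{\mf{d},u}|\pi)=u(\pi)\dim\Std(\pi)^K$.
\item If $\ds(\pi)\notin\mf{d}$, and either $\pi$ is not in $\mf{s}$ or $h(\pi)\geq h(\mf{d})$, then $\tr(f_{\mf{d},u}|\pi)=0$.
\item As $\pi$ varies, $\tr(f_{\mf{d},1}|\pi)$ takes only finitely many values.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $u$ by zero to a regular function on $\Omega$. Define $\lambda:\mc{R}(G)\to\C$ on the basis of standard modules by
\[\lambda(\Std(\pi))=u(\pi)\dim\Std(\pi)^K.\]
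By Lemma \ref{lemtriang}, the values of $\lambda$ on irreducible representations are those stated in (a) and (b). In particular $\lambda$ vanishes on those with no $K$-fixed vectors.

Let $\sigma$ be an irreducible representation of a Levi subgroup $L$, and write $[\sigma]=\sum_kn_k[\Std(\sigma_k)]$. For $\chi\in\Psi(L)$ we then have $[\sigma\otimes\chi]=\sum_kn_k[\Std(\sigma_k\otimes\chi)]$. So Lemma \ref{lemindstd}(a) and (B4) give
\begin{equation}
\label{eqlambda}
\lambda(i_L^G(\sigma\otimes\chi))=\sum_kn_k\,u(\ds(\sigma_k)\otimes\chi)\,\dim\bigl(i_L^G\Std(\sigma_k)\bigr)^K.
\end{equation}
This is regular in $\chi$. Theorem \ref{thmBDK} therefore gives $f_{\mf{d},u}$ with $\lambda=\tr(f_{\mf{d},u}|\cdot)$. (For several factors, write $u$ as a sum of products of functions on the factors, and take the corresponding sum of tensor products of operators.)

If $u=1$ on $\mf{d}$, then \eqref{eqlambda} does not depend on $\chi$. So (c) follows from (b) and Theorem \ref{thmfinite}.
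\end{proof}

It follows that if $V$ is admissible and $V^{\mf{s}}$ has no constituent of height less than $h(\mf{d})$, then
\begin{equation}
\label{eqlowest}
\tr(f_{\mf{d},u}|V)=\sum_{\ds(\pi)\in\mf{d}}m(\pi,V)\dim\Std(\pi)^K\,u(\pi).
\end{equation}
The sum is finite, because the length of $V^{\mf{s}}$ is at most $\dim V^K$. All the dimensions $\dim\Std(\pi)^K$ in it are positive.

\section{Application to families of admissible representations}
\label{secfamilies}

Families of representations of $G$ are defined as in the introduction. The algebra $R$ is understood to contain the constants.

\begin{definition}
A family is \textit{bounded} if, for every compact open subgroup $K$, the function $x\mapsto\dim\pi_x^K$ is bounded on $\Sigma$.
\end{definition}

By the remark ending Section \ref{secfinite}, a family is bounded if the lengths of the $\pi_x$, $x\in\Sigma$, are bounded. This includes the generically irreducible families. Condition (i) of the definition of a family enters only through the following lemma.

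\begin{lemma}
\label{lemtop}
A function in $R$ which vanishes on a subset of $X$ vanishes on its closure. A function in $R$ which takes finitely many values on $\Sigma$ takes only those values on $X$, and its fibers are open and closed.
\end{lemma}

\begin{proof}
The first assertion is (i). For the second, the fibers over the values in question are closed and disjoint, and their finite union contains the dense set $\Sigma$.
\end{proof}

Let $\us=((L_1,\sigma_1),\dotsc,(L_m,\sigma_m))$ be a finite list of irreducible representations of Levi subgroups, and put $Y_\us=\prod_k\Psi(L_k)$. For $f\in\mc{H}$, define $\theta(f)\in\mc{O}(Y_\us)$ by
\[\theta(f)(\chi_1,\dotsc,\chi_m)=\sum_{k=1}^m\tr(f|i_{L_k}^G(\sigma_k\otimes\chi_k)).\]
Let $A_\us\subset\mc{O}(Y_\us)$ be the algebra generated by these functions.

\begin{lemma}
\label{lemintegral}
The ring $\mc{O}(Y_\us)$ is a finite $A_\us$-module, and $A_\us$ is finitely generated.
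\end{lemma}

\begin{proof}
Let $\mf{s}_k$ be the Bernstein component of $i_{L_k}^G\sigma_k$. The cuspidal support defines a finite morphism $\Psi(L_k)\to\mf{s}_k$. For a regular function $z$ on $\bigcup_k\mf{s}_k$, let $z_k$ be its pullback to $\Psi(L_k)$. Choose $K$ small for all the $\mf{s}_k$, and put $d_k=\dim(i_{L_k}^G\sigma_k)^K>0$. By (B2) and (B4),
\[\theta(z^ne_K)=\sum_kd_kz_k^n\qquad(n\geq1).\]
Newton's identities show that the monic polynomial $\prod_k(t-z_k)^{d_k}$ has coefficients in $A_\us$. So every $z_k$ is integral over $A_\us$. Hence so is $\mc{O}(Y_\us)$, which is therefore finite over it. The last assertion is the Artin--Tate lemma.
\end{proof}

\begin{theorem}
\label{thmclass}
Let $\mc{F}$ be a bounded family, and suppose that the constituents of the $\pi_x$, $x\in\Sigma$, lie in finitely many Bernstein components. Then $X$ is a finite union of closed sets $X_\us$, indexed by lists as above, with the following properties.
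\begin{enumerate}[label=(\alph*)]
\item The rule $\theta(f)\mapsto T(f)|_{X_\us}$ defines a homomorphism from $A_\us$ to the ring of functions on $X_\us$.
\item For every $x\in X_\us$ there is a $y\in Y_\us$ with $T_x(f)=\theta(f)(y)$ for all $f\in\mc{H}$.
\item At some $x\in\Sigma\cap X_\us$, the length of $\pi_x$ equals the length of the list $\us$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $K$ small for the Bernstein components which occur. The length of $\pi_x$ is at most $\dim\pi_x^K$, so it is bounded on $\Sigma$. By Theorem \ref{thmfinite}, finitely many lists $\us$ suffice to write the constituents of each $\pi_x$, $x\in\Sigma$, with their multiplicities, as $i_{L_k}^G(\sigma_k\otimes\chi_k)$ for $k=1,\dotsc,m$. Let $\Sigma_\us$ be the set of $x\in\Sigma$ for which the list $\us$ does this, and discard the lists for which it is empty. Let $X_\us$ be the closure of $\Sigma_\us$. These sets cover $X$ and satisfy (c).

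A polynomial relation among the $\theta(f)$ holds among the $T(f)$ on $\Sigma_\us$. By Lemma \ref{lemtop} it holds on $X_\us$, which gives (a). Each $x\in X_\us$ thus defines a homomorphism $A_\us\to\C$. By Lemma \ref{lemintegral} and lying over, it extends to $\mc{O}(Y_\us)$. This gives (b).
\end{proof}

For any bounded family, we may apply the theorem to $f\mapsto T(f^{\mf{s}})$ for each $\mf{s}$, and then sum over $\mf{s}$. This shows that $T_x$ is the character of a semisimple admissible representation at \textit{every} $x\in X$. The representation is unique by linear independence of characters. From now on we denote it by $\pi_x$.

We next show that the constituents of least height vary regularly.

\begin{theorem}
\label{thmmain}
Let $\mc{F}$ be a bounded family. Let $x_0\in X$, and let $\mf{s}$ be a Bernstein component with $\pi_{x_0}^{\mf{s}}\ne0$. Let $\mf{d}$ be the component of a constituent of $\pi_{x_0}^{\mf{s}}$ of least height. There is an open and closed neighborhood $X_0$ of $x_0$ with the following properties.
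\begin{enumerate}[label=(\alph*)]
\item For every $x\in X_0$, the representation $\pi_x^{\mf{s}}$ has a constituent with discrete support in $\mf{d}$, and none of smaller height.
\item Let $u$ be a regular function on $\Omega$. Suppose that, for each $x\in\Sigma$, it takes the same value on all constituents of $\pi_x$. Then there is an $f\in\mc{H}$ such that
\[T_x(f)=u(\pi)\]
for every $x\in X_0$ and every constituent $\pi$ of $\pi_x$ with $\ds(\pi)\in\mf{d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $K$ small for $\mf{s}$. For each of the finitely many components $\mf{e}$ over $\mf{s}$, put $n_{\mf{e}}=T(f_{\mf{e},1})\in R$. The length of $\pi_x^{\mf{s}}$ is bounded on $\Sigma$. So, by Proposition \ref{propdetect}(b) and (c), the function $n_{\mf{e}}$ takes finitely many values on $\Sigma$. By Lemma \ref{lemtop}, the set
\[X_0=\{x\in X\mid n_{\mf{e}}(x)=n_{\mf{e}}(x_0)\textrm{ for all }\mf{e}\}\]
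is open and closed.

Let $x\in X$, and let $h_x$ be the least height of a constituent of $\pi_x^{\mf{s}}$, or $\infty$ if there is none. Formula \eqref{eqlowest} applies to every $\mf{e}$ with $h(\mf{e})\leq h_x$. For such $\mf{e}$, it shows that $n_{\mf{e}}(x)\ne0$ exactly when $\pi_x$ has a constituent with discrete support in $\mf{e}$. Therefore
\[h_x=\min\{h(\mf{e})\mid n_{\mf{e}}(x)\ne0\}.\]
It follows that $h_x=h(\mf{d})$ on $X_0$, and that $n_{\mf{d}}$ is equal to a positive constant $c$ there. This proves (a).

For $x\in X_0$ and $\ds(\pi)\in\mf{d}$, put $\mu_x(\pi)=c^{-1}m(\pi,\pi_x)\dim\Std(\pi)^K$. These numbers are nonnegative and sum to $1$, and $\mu_x(\pi)>0$ exactly when $\pi$ is a constituent of $\pi_x$. For $k\geq0$, put $U_k=c^{-1}T(f_{\mf{d},u^k})\in R$. By \eqref{eqlowest},
\[U_k(x)=\sum_\pi\mu_x(\pi)u(\pi)^k\qquad(x\in X_0).\]
The hypothesis of (b) gives $U_k=U_1^k$ on $\Sigma\cap X_0$. This set is dense in the open set $X_0$, so the identity holds on $X_0$. Thus
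\[\sum_\pi\mu_x(\pi)P(u(\pi))=P(U_1(x))\]
for every $x\in X_0$ and every polynomial $P$. Suppose some $\pi$ with $\mu_x(\pi)>0$ had $u(\pi)\ne U_1(x)$. Take $P$ equal to $1$ at $u(\pi)$, and equal to $0$ at $U_1(x)$ and at the other values of $u$ in the sum. The left side is then positive and the right side is zero, a contradiction. So $f=c^{-1}f_{\mf{d},u}$ is as required.
\end{proof}

\begin{proof}[Proof (of Theorems \ref{ithmA} and \ref{ithmB})]
Apply Theorem \ref{thmmain} at $x_0$. For $x\in\Sigma\cap X_0$ the representation $\pi_x$ is irreducible, so (a) gives $\ds(\pi_x)\in\mf{d}$. The hypothesis of (b) holds for every $u$, in particular for the extension by zero of a function on $\mf{d}$. This proves Theorem \ref{ithmB}.

The restriction of $\mc{F}$ to $X_0$ involves one Bernstein component, so Theorem \ref{thmclass} applies to it. By part (c) of that theorem, all the lists have length one. If $X$ is irreducible, then $X_0=X$ and one of the closed sets is all of $X$. For the converse in Theorem \ref{ithmA}, take $X=\Psi(L)$ with the Zariski topology and $R=\mc{O}(X)$, and use (B4).
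\end{proof}

Without the hypothesis of Theorem \ref{thmmain}(b), the constituents can be separated on a finite cover.

\begin{theorem}
\label{thmirred}
Let $\mc{F}$ be a family with $X$ irreducible, and suppose that the lengths of the $\pi_x$, $x\in\Sigma$, are bounded. Let $A\subset R$ be the algebra generated by $T(\mc{H})$. Then $A$ is a finitely generated domain. There are a list $\us$, of length $m$ say, an irreducible closed subvariety $Y\subset Y_\us$, and a finite surjective morphism $Y\to\mspec A$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $(\chi_k)\in Y$ lies over the image of $x\in X$, then $[\pi_x]=\sum_ki_{L_k}^G(\sigma_k\otimes\chi_k)$.
\item The set $U$ of points where $\pi_x$ has length $m$ is open and dense. For $x\in U$, the constituents of $\pi_x$ have discrete supports $\ds(\sigma_k)\otimes\chi_k$.
\item Let $u$ be a regular function on $\Omega$ taking finitely many values on the constituents of the $\pi_x$, $x\in\Sigma$. Then the multiset of values of $u$ on the constituents of $\pi_x$ is independent of $x\in U$.
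\end{enumerate}
\end{theorem}

\begin{proof}
As $X$ is connected, each function $T(e_K^{\mf{s}})$ is constant by Lemma \ref{lemtop}. So the same finitely many Bernstein components occur in every $\pi_x$, and Theorem \ref{thmclass} applies. Since $X$ is irreducible, it equals one of the $X_\us$, and $A$ is a domain. By Theorem \ref{thmclass}(a), $A$ is the quotient of $A_\us$ by a prime ideal. Let $Y$ be defined by a prime of $\mc{O}(Y_\us)$ lying over it. This gives (a).

By (B4), the points of $Y$ where some summand in (a) is reducible form a closed set. Its image in $\mspec A$ is closed, and the preimage of this image under the continuous map $X\to\mspec A$ is the complement of $U$. The set $U$ is nonempty by Theorem \ref{thmclass}(c), hence dense. Lemma \ref{lemindstd}(b) completes the proof of (b).

The image of $\Sigma\cap U$ is dense in $\mspec A$, by Lemma \ref{lemtop}. Its preimage in $Y$ is dense, since $Y$ is irreducible and finite over $\mspec A$. Each regular function $u(\ds(\sigma_k)\otimes\chi_k)$ on $Y$ takes finitely many values on this preimage, and so is constant. This proves (c).
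\end{proof}

\section{Variation of local factors}
\label{secfactors}

We first consider one group $G$ over one field $F$. Let $W_F\supset I_F$ be the Weil and inertia groups, and let $\Fr$ be a geometric Frobenius element. Let $d:W_F\to\Z$ be the homomorphism which is trivial on $I_F$ and sends $\Fr$ to $1$, and put $|w|=q^{-d(w)}$. Class field theory is normalized so that uniformizers correspond to $\Fr$.

A \textit{parameter} for a Levi subgroup $M$ is a pair $\phi=(\varphi,N)$. Here $\varphi:W_F\to{}^LM=\widehat{M}\rtimes W_F$ is a homomorphism over $W_F$ whose $\widehat{M}$-coordinate is trivial on an open subgroup of $I_F$. The element $N\in\mathrm{Lie}\,\widehat{M}$ is nilpotent and satisfies $\Ad(\varphi(w))N=|w|N$. The embedding ${}^LM\to{}^LG$ is canonical up to $\widehat{G}$-conjugacy \cite[\S3]{Bor}, so $\phi$ defines a class of parameters for $G$.

Let $Z_M$ be the identity component of $Z(\widehat{M})^{W_F}$. It equals $X_F^*(M)\otimes\C^\times$, where $X_F^*(M)$ is the group of rational characters of $M$. Sending $\xi\otimes t$ to the character $m\mapsto t^{\val\xi(m)}$ defines an isogeny $Z_M\to\Psi(M)$, which we write $z\mapsto\chi^{(z)}$. For $z\in Z_M$ we put
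\[z\cdot\phi=\bigl(w\mapsto z^{d(w)}\varphi(w),\,N\bigr).\]

\begin{definition}
\label{defparam}
A \textit{parametrization} of $G$ is a map $\omega\mapsto\phi_\omega$ from $\Omega$ to the $\widehat{G}$-conjugacy classes of parameters for $G$, with the following property. For each discrete pair $(M,\delta)$ there is a parameter $\phi$ for $M$ such that $\phi_{[M,\delta\otimes\chi^{(z)}]}$ is the class of $z\cdot\phi$ for all $z\in Z_M$. The \textit{parameter} of an irreducible representation $\pi$ is $\phi_\pi=\phi_{\ds(\pi)}$.
\end{definition}

A local Langlands correspondence which is compatible with unramified twists, with tempered induction and with the Langlands classification is of this form; compare \cite[\S10]{Bor} and \cite{ABPS}. We now give a parametrization which exists for every group.

Fix a prime $\ell$ not dividing $q$ and an isomorphism $\overline{\Q}_\ell\cong\C$. Fargues and Scholze \cite[Theorem I.9.6]{FS} attach to each irreducible representation $\delta$ of $M$ a semisimple $\varphi_\delta:W_F\to{}^LM$, up to $\widehat{M}$-conjugacy. Their construction is compatible with twisting, with isomorphisms of groups and with parabolic induction. It gives the usual parameters for the supercuspidal representations of $GL_n$. The centralizer of $\varphi_\delta$ in $\widehat{M}$ has a unique open orbit in the vector space
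\[V_\delta=\{N\in\mathrm{Lie}\,\widehat{M}\mid\Ad(\varphi_\delta(w))N=|w|N\textrm{ for all }w\},\]
by \cite[Proposition 4.5]{Vog}. Let $N_\delta$ lie in this orbit.

\begin{proposition}
\label{propFS}
The rule $[M,\delta]\mapsto(\varphi_\delta,N_\delta)$ is a parametrization of $G$. If $(\varphi_\delta,N)$ is a twist by $Z_M$ of a tempered parameter for $M$, then it is $\widehat{M}$-conjugate to $(\varphi_\delta,N_\delta)$. In particular, for $GL_n$ this parametrization is the usual local Langlands correspondence.
\end{proposition}

\begin{proof}
Suppose that $g\in G$ carries $(M,\delta)$ to $(M',\delta')$. The resulting isomorphism of $L$-groups matches $\varphi_\delta$ with $\varphi_{\delta'}$, and hence matches the open orbits. It is compatible with the embeddings in ${}^LG$ up to $\widehat{G}$-conjugacy. So the rule is well defined. Replacing $\delta$ by $\delta\otimes\chi^{(z)}$ multiplies $\varphi_\delta(w)$ by the central element $z^{d(w)}$. This changes neither $V_\delta$ nor the centralizer, so the rule is a parametrization.

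The second assertion is the known fact that tempered parameters are open \cite{CDFZ}; we recall the reason. After twisting, $(\varphi_\delta,N)$ comes from a homomorphism $\phi'$ on $W_F\times SL_2(\C)$ which is bounded on $W_F$, with $\varphi_\delta(w)=\phi'(w,\diag(|w|^{1/2},|w|^{-1/2}))$. Compare absolute values of eigenvalues. One finds that the Lie algebra of the centralizer and the space $V_\delta$ are the weight spaces of weights $0$ and $2$ in the $\mf{sl}_2$-module $(\mathrm{Lie}\,\widehat{M})^{\phi'(W_F)}$. The operator $\mathrm{ad}\,N$ maps the first onto the second, so the orbit of $N$ is open.

For $GL_n$, the usual parameter of $\delta$ is a twist of a tempered one, and its restriction to $W_F$ is $\varphi_\delta$. This gives the last assertion.
\end{proof}

Thus any correspondence which refines that of Fargues and Scholze, and which sends discrete series to essentially tempered parameters, gives this parametrization. We neither prove nor use that $(\varphi_\delta,N_\delta)$ is a discrete parameter.

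Fix any parametrization. Let $r$ be a finite dimensional representation of ${}^LG$ which is algebraic on $\widehat{G}$ and trivial on an open subgroup of $I_F$. Let $\psi$ be a nontrivial additive character of $F$. We define $L(s,\pi,r)$ and $\epsilon(s,\pi,r,\psi)$ to be the factors of the Weil--Deligne representation $r\circ\phi_\pi$, using the self-dual measure.

\begin{lemma}
\label{lemregular}
Let $\phi$ be a parameter for $M$. There are a character $\kappa$ of $Z_M$ and an integer $b$ such that, for all $z\in Z_M$,
\[\epsilon(s,r\circ(z\cdot\phi),\psi)=\kappa(z)q^{-bs}\epsilon(0,r\circ\phi,\psi).\]
Moreover $L(s,r\circ(z\cdot\phi))^{-1}$ is a polynomial in $q^{-s}$ with coefficients in $\mc{O}(Z_M)$. Consequently the functions $\omega\mapsto\epsilon(s,r\circ\phi_\omega,\psi)^{\pm1}$, and the coefficients of $L(s,r\circ\phi_\omega)^{-1}$, are regular on $\Omega$.
\end{lemma}

\begin{proof}
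Decompose the space of $r\circ\phi$ into weight spaces $V_\lambda$ for $Z_M$. Since $Z_M$ is central in ${}^LM$, these are Weil--Deligne subrepresentations. The representation $r\circ(z\cdot\phi)$ is the sum of the twists of the $V_\lambda$ by the unramified characters $w\mapsto\lambda(z)^{d(w)}$. Put $b_\lambda=a(V_\lambda)+n(\psi)\dim V_\lambda$, where $a$ is the conductor exponent, including the contribution of the monodromy, and $n(\psi)$ is the level of $\psi$. By \cite[(3.4.5), (4.1.6)]{Tate},
\begin{align*}
\epsilon(s,r\circ(z\cdot\phi),\psi)&=\prod_\lambda(\lambda(z)q^{-s})^{b_\lambda}\epsilon(0,V_\lambda,\psi),\\
L(s,r\circ(z\cdot\phi))^{-1}&=\prod_\lambda\det\bigl(1-\lambda(z)q^{-s}\Fr\,\big|\,V_\lambda^{I_F,N=0}\bigr).
\end{align*}
This proves the first two assertions. For the last, a function on $\Psi(M)$ is regular as soon as its pullback by the isogeny $Z_M\to\Psi(M)$ is regular.
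\end{proof}

We return to $G=\prod_{v\in S}\mathbf{G}_v(F_v)$, and fix a parametrization of each factor. We say that a family is \textit{generically in one packet} if it is bounded and, for each $x\in\Sigma$, the representation $\pi_x$ is nonzero and all its constituents have the same parameters $\phi_{x,v}$, $v\in S$. Generically irreducible families have this property, so the following theorem contains Theorem \ref{ithmC}.

\begin{theorem}
\label{thmfactors}
Let $\mc{F}$ be generically in one packet, and let $x_0\in\Sigma$. There is an open and closed neighborhood $X_0$ of $x_0$ with the following properties for every $v\in S$.
\begin{enumerate}[label=(\alph*)]
\item There is a parameter $\phi$ for a Levi subgroup $M$ of $\mathbf{G}_v$ such that, for each $x\in\Sigma\cap X_0$, the class $\phi_{x,v}$ is that of $z\cdot\phi$ for some $z\in Z_M$. In particular the restriction to inertia and the monodromy are constant.
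\item For all $r$ and $\psi$ at $v$, there are an integer $b$, a function $\mc{E}\in T(\mc{H})$ and a polynomial $\mc{P}$ with coefficients in $T(\mc{H})$ such that, for all $x\in\Sigma\cap X_0$ and all $s$,
\[\epsilon(s,r\circ\phi_{x,v},\psi)=\mc{E}(x)q_v^{-bs},\qquad L(s,r\circ\phi_{x,v})^{-1}=\mc{P}(x,q_v^{-s}).\]
The function $\mc{E}$ is a unit in the ring of restrictions to $X_0$ of elements of $R$.
\item At every $x\in X_0$, whether or not it lies in $\Sigma$, the representation $\pi_x$ has a constituent whose parameters satisfy the conclusions of (a) and (b).
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\mf{s}$ with $\pi_{x_0}^{\mf{s}}\ne0$, and let $\mf{d}$ and $X_0$ be as in Theorem \ref{thmmain}. For $x\in X_0$, let $\pi$ be any constituent of $\pi_x$ with $\ds(\pi)\in\mf{d}$; one exists by part (a) of that theorem. If $x\in\Sigma$, its parameters are the $\phi_{x,v}$. So it suffices to prove the assertions for $\pi$.

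Assertion (a) is Definition \ref{defparam}, applied to a discrete pair representing the factor of $\mf{d}$ at $v$. Let $b$ be the integer attached by Lemma \ref{lemregular} to the resulting $\phi$. By the same lemma, the functions $\epsilon(0,r\circ\phi_{\omega_v},\psi)^{\pm1}$ and the coefficients of $L(s,r\circ\phi_{\omega_v})^{-1}$ are regular in $\omega\in\Omega$. They depend only on the parameter, so they satisfy the hypothesis of Theorem \ref{thmmain}(b). That theorem gives $\mc{E}$, its inverse on $X_0$, and the coefficients of $\mc{P}$.
\end{proof}

\begin{remark}
To interpolate one number $\epsilon(s_0,\pi,r,\psi)$, Theorem \ref{thmmain}(b) needs only that the family be bounded and that this number be the same for all constituents of each $\pi_x$, $x\in\Sigma$. The same holds for any product of such numbers over $v\in S$.
\end{remark}

\begin{corollary}
\label{corproduct}
For $j=1,\dotsc,m$, let $\mc{F}^{(j)}$ be a family for a group $G^{(j)}$ which is generically in one packet, and let $x_0^{(j)}\in\Sigma^{(j)}$. Suppose that each $G^{(j)}$ has a factor over the field $F_v$. Let $r$ be a representation of the $L$-group of the product of these factors, and fix $s$ and $\psi$. Then there are open and closed neighborhoods $X_0^{(j)}$ of $x_0^{(j)}$ and functions $\mc{E}^{(j)}\in R^{(j)}$ such that
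\[\epsilon\bigl(s,r\circ(\phi_{x^{(1)},v},\dotsc,\phi_{x^{(m)},v}),\psi\bigr)=\prod_{j=1}^m\mc{E}^{(j)}(x^{(j)})\]
whenever $x^{(j)}\in\Sigma^{(j)}\cap X_0^{(j)}$ for all $j$.
\end{corollary}

\begin{proof}
Take the neighborhoods from Theorem \ref{thmfactors}, and call the left side $E(x^{(1)},\dotsc,x^{(m)})$. By Lemma \ref{lemregular} for the product group, it is a constant times a character of $\prod_jZ_{M^{(j)}}$. Hence
\[E(x^{(1)},\dotsc,x^{(m)})=E(x_0^{(1)},\dotsc,x_0^{(m)})^{1-m}\prod_jE(x_0^{(1)},\dotsc,x^{(j)},\dotsc,x_0^{(m)}).\]
By the same lemma, the $j$th factor comes from a regular function of the discrete support for $G^{(j)}$ which depends only on the parameter. Now apply Theorem \ref{thmmain}(b).
\end{proof}

\begin{corollary}
\label{corsigns}
Fix $r_v$ and $\psi_v$ for $v\in S$, and put $w(\pi)=\prod_v\epsilon(\frac12,\pi_v,r_v,\psi_v)$. Suppose that $w(\pi)=\pm1$ for all constituents $\pi$ of the $\pi_x$, $x\in\Sigma$.
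\begin{enumerate}[label=(\alph*)]
\item If $X$ is connected and $\mc{F}$ is generically in one packet, then all these constituents have the same sign.
\item If $X$ is irreducible and the lengths of the $\pi_x$, $x\in\Sigma$, are bounded, then the number of constituents of $\pi_x$ of each sign is constant on a dense open subset of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $X_0=X$ in Theorem \ref{thmfactors}. So $w$ is interpolated by an element of $R$, which is constant by Lemma \ref{lemtop}. Part (b) is Theorem \ref{thmirred}(c).
\end{proof}

\section{Examples}
\label{secexamples}

We give three examples showing that the statements cannot be strengthened in the obvious ways. In the first two, $\psi$ has level $0$ and $r$ is the standard representation.

\begin{example}
Theorem \ref{thmfactors}(c) does not hold for all constituents. The unramified principal series of $PGL_2(F)$ form a generically irreducible family over $\C^\times$, with $\mc{E}=1$ and $b=0$. At one point the constituents are the trivial representation and the Steinberg representation. The first has height $0$ and epsilon factor $1$. The second has positive height, and its epsilon factor at $s=\frac12$ is $-1$.
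\end{example}

\begin{example}
\label{exunbounded}
Boundedness is necessary. Let $G=F^\times$, and let $\eta$ be a ramified character, with conductor exponent $a$. Let $X=\Sigma=\Z_{>0}\times\C^\times$, with coordinates $(n,z)$ and the topology induced by the Zariski topology of $\C\times\C^\times$. Put
\[\pi_{(n,z)}=(\eta\chi^{(z)})^{\oplus n},\qquad R=\C+n\,\C[n,z^{\pm1}].\]
This is a family, and each member has only one constituent up to isomorphism. Its epsilon factor at a fixed $s$ is a nonzero constant times $z^a$. Nonempty open subsets of $X$ are Zariski dense in $\C\times\C^\times$, so this function agrees with no element of $R$ on any of them.
\end{example}

\begin{example}
\label{excross}
The closed cover in Theorem \ref{ithmA} is necessary. The construction uses the multiplicity two phenomenon for $SL_1(D)$ found by Labesse and Langlands \cite{LL}, in the manner of the known examples of $R$-groups with a nontrivial cocycle \cite{CL}.

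Let $F$ be a $p$-adic field with $p$ odd, and let $D$ be the quaternion division algebra over $F$. We have $D^\times/(1+\mf{p}_D)=\mathbb{F}_{q^2}^\times\rtimes\langle\Pi\rangle$, where $\Pi$ is a uniformizer acting by $y\mapsto y^q$. Choose a character $\vartheta$ of $\mathbb{F}_{q^2}^\times$ such that $\vartheta^{q-1}$ has order $2$. Define an irreducible unitary representation $\delta$ of $D^\times$, and two operators on it, by
\[\delta(y)=\diag(\vartheta(y),\vartheta(y)^q),\qquad\delta(\Pi)=J_b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J_a=\diag(1,-1).\]
Then $J_a$ and $J_b$ anticommute. They intertwine $\delta$ with its twists by $a\circ\Nrd$ and $b\circ\Nrd$, where $a$ is the unramified quadratic character of $F^\times$ and $b$ is a ramified one.

Put $\widetilde{G}=GL_2(F)\times GL_2(F)\times D^\times$, and let $G$ be the connected reductive subgroup defined by $\det g_1=\det g_2=\Nrd g_3$. The characters of $\widetilde{G}/G$ are the triples $(\eta_1,\eta_2,\eta_3)$ of characters of $F^\times$ with product $1$. The group $G$ has two orthogonal positive roots $\alpha_1,\alpha_2$. Its Levi subgroups are the minimal one $M$, the groups $L_k$ with roots $\pm\alpha_k$, and $G$. Let $\widetilde{M}$ and $\widetilde{L}_k$ be the corresponding Levi subgroups of $\widetilde{G}$. Consider the irreducible representations
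\[\tilde\rho=(1\boxtimes a)\boxtimes(1\boxtimes b)\boxtimes\delta,\qquad\tilde\sigma_k=i_{\widetilde{M}}^{\widetilde{L}_k}\tilde\rho,\qquad\tilde\pi=i_{\widetilde{M}}^{\widetilde{G}}\tilde\rho.\]
By Clifford theory, the restriction of each such $\tilde\tau$ to the corresponding subgroup of $G$ is semisimple. Its endomorphism algebra is $\bigoplus_\eta\Hom(\tilde\tau,\tilde\tau\otimes\eta)$, with $\eta$ running over the characters of $\widetilde{G}/G$.

For $\tilde\rho$ only $\eta=1$ contributes, so $\rho=\tilde\rho|_M$ is irreducible. For $\tilde\sigma_1$ the contributions come from $1$ and $(a,1,a)$, and for $\tilde\sigma_2$ from $1$ and $(1,b,b)$. So each $\tilde\sigma_k|_{L_k}$ has two irreducible summands; let $\sigma_k$ be one of them. For $\tilde\pi$ the contributions come from the group of order $4$ generated by these characters. The intertwiners for the two generators have the forms $I_a\otimes1\otimes J_a$ and $1\otimes I_b\otimes J_b$, so they anticommute. Hence $\End_G(\tilde\pi)\cong M_2(\C)$, and $\tilde\pi|_G=\pi\oplus\pi$ with $\pi$ irreducible. Induction commutes with restriction, so
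\[i_{L_1}^G\sigma_1=i_{L_2}^G\sigma_2=[\pi],\qquad i_M^G\rho=2[\pi].\]

Let $X$ be the union of two copies of $\C^\times$ crossing at the point $x_0=1$, and let $R=\mc{O}(X)$. On the first copy take the character of $i_{L_1}^G(\sigma_1\otimes t^{\val\alpha_2})$, and on the second that of $i_{L_2}^G(\sigma_2\otimes t^{\val\alpha_1})$. Let $\Sigma$ be the open set where these are irreducible. This is a generically irreducible family with $\pi_{x_0}=\pi$.

Suppose that all members near $x_0$ had the form $i_L^G(\sigma\otimes\chi)$ for one pair $(L,\sigma)$. If $\alpha_k$ were a root of $L$, then $|(e,\alpha_k)|$ would be constant near $x_0$, where $e$ is the vector attached in Section \ref{secback} to the cuspidal support. But on one of the two branches this quantity is a nonzero multiple of $\bigl|\log|t|\bigr|$. So $L=M$. Then the representation of $M$ inducing $\pi$ is conjugate to $\rho$, which gives $[\pi]=i_M^G\rho=2[\pi]$. This is a contradiction.
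\end{example}

\section{Remarks on $p$-adic families of automorphic representations}
\label{seceigen}

Let $\mathbf{G}$ be a connected reductive group over $\Q$, let $p$ be a prime, and let $S$ be a finite set of primes not containing $p$. Put $G=\prod_{\ell\in S}\mathbf{G}(\Q_\ell)$, and identify $\overline{\Q}_p$ with $\C$. Let $\mf{X}$ be an affinoid rigid space over $\Q_p$. Let $X$ be its set of $\overline{\Q}_p$-points with the Zariski topology, and let $R$ be the ring of functions on $X$ coming from $\mc{O}(\mf{X})\otimes\overline{\Q}_p$. Condition (i) then holds. So any linear map $T:\mc{H}\to R$ which specializes to irreducible characters on a dense set $\Sigma$ is a generically irreducible family. As explained in \cite[\S7]{Mun23}, such maps arise from the eigenvarieties of Urban \cite{Urb} when $\mathbf{G}(\mathbb{R})$ has discrete series.

Mundy describes the analyticity of the local epsilon factors in these families as a folklore conjecture. He proves it when each $\mathbf{G}(\Q_\ell)$, $\ell\in S$, is a product of general linear groups, using temperedness to obtain an unlinked point. Theorem \ref{thmfactors} proves it for every such family, with neither assumption. If $X$ is connected, then for each $\ell\in S$ and each representation $r$ of the $L$-group, the epsilon factors at $\ell$ of the members of $\Sigma$ are the values of an invertible analytic function on all of $X$. Their inertial parameters and monodromy at $\ell$ are constant. This covers, for example, unitary groups at inert and ramified primes, symplectic and exceptional groups, and families whose members are not tempered.

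If the product of the root numbers at the primes in $S$ is a sign on $\Sigma$, then that sign is constant by Corollary \ref{corsigns}. Our results make no claim about the factors at $p$ and at infinity, which also enter the sign of the global functional equation.

\end{document}
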